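\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\bs}{\mathsf{b}}
\newcommand{\ws}{\mathsf{w}}
\newcommand{\es}{\mathsf{e}}
\newcommand{\fs}{\mathsf{f}}
\newcommand{\xs}{\mathsf{x}}
\newcommand{\ys}{\mathsf{y}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Gaseous dimer phases and discrete Gaussian heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

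\begin{document}
\maketitle

\begin{abstract}
We determine the distribution of the height function in the gaseous phases of the dimer model, for arbitrary periodic weights on a minimal bipartite graph such as the square or hexagonal lattice. If the spectral curve has genus~$g$, the height of any face in the $k$-th gaseous phase has exactly the law of the $k$-th coordinate of a $g$-dimensional discrete Gaussian vector, built from the period matrix of the curve. We deduce the tail of the height up to a bounded factor, and show that its maximum over a large box concentrates on at most two explicit values. No low temperature assumption is needed. The proof rests on the local formula for the inverse Kasteleyn operator with Fock's weights, and on Fay's identity.
\end{abstract}

\section{Introduction}

This paper builds on the work of Boutillier, Cimasoni and de Tili\`ere~\cite{BCdT}, who use Fock's weights~\cite{Fock} to write the inverse Kasteleyn operator of a periodic dimer model as a contour integral on an M-curve. Their formula computes the probability of any event involving finitely many edges. We use it to find the law of an observable that depends on infinitely many edges.

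Let us first recall the context. Kenyon, Okounkov and Sheffield~\cite{Sheffield,KOS} sort the ergodic Gibbs measures of a periodic bipartite dimer model into solid, liquid and gaseous phases, with one gaseous phase for each oval of the spectral curve. In such a phase, edge correlations decay exponentially and height differences have bounded variance. The height of a face, measured from the flat surface at infinity, is then a well-defined random variable. The general theory leaves the following question open: \emph{what is the law of this variable, and how high are the peaks of the surface in a large box?}

To our knowledge, the answer was not known even for the two-periodic weights on~$\ZZ^2$, the most studied example~\cite{CJ}. For these weights, Chhita, Dauvergne and Finn~\cite{CDF} express the height as a winding number and derive a symmetry of its law. Berestycki, Mason and Rey~\cite{BMR} compute height moments in a near-critical scaling limit. Discrete Gaussian laws do occur in dimer theory, in the work of Berggren and Nicoletti~\cite{BN} and of Chelkak and Deiman~\cite{CD}. There, they describe a different variable, the global height of a macroscopic facet or hole, and only asymptotically.

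For other localized integer-valued surfaces, tail estimates and concentration of the maximum were obtained by Caputo, Lubetzky, Martinelli, Sly and Toninelli~\cite{CLMST} and by Lubetzky, Martinelli and Sly~\cite{LMS}, at sufficiently low temperature. In physics, Baxter's corner transfer matrix method~\cite{Baxter} predicts one-point height probabilities for models with elliptic weights; see~\cite{sixv} for recent work on Baxter's formulas for the six-vertex model.

We now introduce what is needed to state our answer; details are in Section~\ref{sec:back}. By~\cite[Section~4.3]{BCdT}, which relies on~\cite{KO,GK}, any periodic positive weights on a minimal graph~$\Gs$ are gauge equivalent to Fock's weights. These involve an M-curve~$\Sigma$ of genus~$g$ with period matrix~$iY$ and Riemann theta function~$\theta$, and attach to each face~$\fs$ a vector~$t_\fs\in\RR^g$. The gaseous phases are indexed by the ovals~$A_1,\dots,A_g$ of~$\Sigma$. Fix~$k$, and write~$\PP$ for the $k$-th phase and~$Y_k$ for the $k$-th column of~$Y$. The height function~$h$ is measured relative to a reference flow with the same slope as~$\PP$. There is a version of~$h$ that commutes with translations, unique up to a deterministic constant (Proposition~\ref{prop:h}).

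For~$t\in\RR^g$, let~$\xi(t)$ be the random element of~$\ZZ^g-t$ whose law is proportional to~$\exp(-\pi\,\xi\cdot Y^{-1}\xi)$. Our main result is the following.

\begin{thm}\label{thm:law}
The constant in~$h$ can be chosen so that, for every face~$\fs$, the height~$h(\fs)$ has the law of the $k$-th coordinate of~$\xi(t_\fs)$. Equivalently, for all~$s\in\CC$,
\[
\EE\bigl[e^{s h(\fs)}\bigr]=e^{s^2Y_{kk}/4\pi}\,\frac{\theta\bigl(t_\fs+\frac{s}{2\pi}Y_k\bigr)}{\theta(t_\fs)}\,.
\]
\end{thm}

\begin{rem}
The identity is exact, with no limit taken. The graph and the weights enter only through the curve and the single vector~$t_\fs$. For the two-periodic weights~$a<1$ and~$1$ on~$\ZZ^2$, it says that~$\PP(h(\fs)=x)$ is proportional to~$q^{x^2}$, where~$q$ is the nome of the elliptic modulus~$a^2$; see Section~\ref{sub:ex}.
\end{rem}

We turn to extreme values. The heights lie in the discrete set~$\V=\bigcup_\fs(\ZZ-(t_\fs)_k)$. Let~$\lfloor x\rfloor_\V$ be the largest element of~$\V$ not exceeding~$x$, and let~$H_n$ be the maximum of~$h$ over a block of~$n\times n$ fundamental domains.

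\begin{thm}\label{thm:max}
There are constants~$c,C>0$ such that, for every face~$\fs$ and every~$x\in\ZZ-(t_\fs)_k$,
\[
c\,e^{-\pi x^2/Y_{kk}}\le\PP(h(\fs)=x)\le C\,e^{-\pi x^2/Y_{kk}}\,.
\]
Moreover, with~$m_n=\sqrt{\frac{2}{\pi}Y_{kk}\log n}$ and~$\delta_n=(\log n)^{-1/4}$,
\[
\PP\bigl(\lfloor m_n-\delta_n\rfloor_\V\le H_n\le\lfloor m_n+\delta_n\rfloor_\V\bigr)\xrightarrow[n\to\infty]{}1\,.
\]
\end{thm}

For large~$n$, the two bounds are equal or are consecutive elements of~$\V$.

Let us describe the proof of Theorem~\ref{thm:law}. We choose a periodic dual path through~$\fs$ along which the local formula holds with one fixed contour. Fay's identity makes sums along this path telescope, so each cumulant of~$h(\fs)$ becomes a contour integral of a product of Szeg\H{o} kernels. The generating series of these integrals is then summed by a Szeg\H{o} kernel that jumps by a factor~$e^s$ across the contour.

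The closest precedents for this last step are the evaluations of block Toeplitz determinants by theta functions for quantum spin chains~\cite{IJK,IMM}, and Korotkin's use of Szeg\H{o} kernels in Riemann--Hilbert problems~\cite{Korotkin}. In our setting, a Toeplitz determinant would describe the difference of two distant heights, which does not determine the odd cumulants. We obtain all cumulants by using both halves of the path. The cumulant expansion itself is that of Soshnikov~\cite{Soshnikov}.

\subsubsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:back} recalls the results we need on theta functions and Fock's weights, and constructs the height function.
\item Section~\ref{sec:path} studies the model along a directed dual path.
\item Section~\ref{sec:law} computes the cumulants of the height and proves Theorem~\ref{thm:law}.
\item Section~\ref{sec:max} shows that distant heights decorrelate and proves Theorem~\ref{thm:max}.
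\item Section~\ref{sec:more} treats the two-periodic example and lists what is not covered.
\end{itemize}

\section{M-curves, Fock's weights and the height function}
\label{sec:back}

Sections~\ref{sub:theta} and~\ref{sub:Fock} contain known material, with the conventions of~\cite{BCdT}. In Section~\ref{sub:h}, we define the height of a face and express its cumulants through height differences. The letters~$c,C$ denote positive constants that depend only on the model and may change from line to line.

\subsection{Theta functions and the Szeg\H{o} kernel}
\label{sub:theta}

Let~$\Sigma$ be an M-curve of genus~$g\ge1$ with real components~$A_0,\dots,A_g$. Complete~$A_1,\dots,A_g$ to a symplectic basis by cycles~$B_1,\dots,B_g$ as in~\cite[Section~2.2]{BCdT}; thus~$A_j$ crosses~$B_j$ from left to right. Let~$\vec\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic forms with~$\int_{A_i}\omega_j=\delta_{ij}$. Then~$\int_{B_i}\omega_j=iY_{ij}$, where~$Y$ is real, symmetric and positive definite. The function
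\[
\theta(t)=\sum_{n\in\ZZ^g}e^{-\pi n\cdot Yn+2i\pi n\cdot t}
\]
is even, and satisfies~$\theta(t+a+iYb)=e^{\pi b\cdot Yb-2i\pi b\cdot t}\theta(t)$ for~$a,b\in\ZZ^g$. By Poisson summation,
\begin{equation}\label{eq:Poisson}
\theta(t)=(\det Y)^{-1/2}\sum_{\xi\in\ZZ^g-t}e^{-\pi\xi\cdot Y^{-1}\xi}\,,
\end{equation}
so~$\theta$ is positive on~$\RR^g$.

\begin{lem}\label{lem:gauss}
For~$t\in\RR^g$, we have~$\EE[e^{s\xi_k(t)}]=e^{s^2Y_{kk}/4\pi}\theta(t+\frac{s}{2\pi}Y_k)/\theta(t)$. Moreover, for~$x\in\ZZ-t_k$, the quantity~$e^{\pi x^2/Y_{kk}}\,\PP(\xi_k(t)=x)$ lies between two positive constants depending only on~$Y$.
\end{lem}
\begin{proof}
For the first claim, complete the square and use~\eqref{eq:Poisson}. For the second, put~$\xi'=\xi-\xi_kY_k/Y_{kk}$, whose $k$-th coordinate vanishes. Then~$\xi\cdot Y^{-1}\xi=\xi_k^2/Y_{kk}+\xi'\cdot Y^{-1}\xi'$. For fixed~$\xi_k$, the vector~$\xi'$ ranges over a translate of~$\ZZ^{g-1}$. The sum of~$e^{-\pi\xi'\cdot Y^{-1}\xi'}$ over such a translate is a positive, continuous and periodic function of the translation. The same is true of the normalization~\eqref{eq:Poisson} as a function of~$t$.
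\end{proof}

Let~$E$ be the prime form. It is antisymmetric, vanishes only on the diagonal, and equals~$(v-u)(1+O((v-u)^2))$ near the diagonal in a local coordinate. Inside a theta function,~$v-u$ stands for~$\int_u^v\vec\omega$. For~$t\in\RR^g$, the \emph{Szeg\H{o} kernel} is
\[
S_t(u,v)=\frac{\theta(t+v-u)}{\theta(t)E(u,v)}\,.
\]
It is defined on the universal cover, and~$p\mapsto S_t(v,p)S_t(p,u)$ descends to a meromorphic $1$-form on~$\Sigma$; see~\cite[Chapter~II]{Fay}. In a local coordinate,
\begin{equation}\label{eq:diag}
S_t(u,v)=\frac1{v-u}+\nabla\log\theta(t)\cdot\vec\omega(u)+O(v-u)\,.
\end{equation}
We use Fay's identity in the form
\begin{equation}\label{eq:Fay}
\frac{E(\alpha,\beta)\,\theta(t+\alpha-u)\,\theta(t+v-\beta)}{\theta(t)\,\theta(t+\alpha-\beta)\,E(\alpha,u)E(\beta,v)}
=S_t(u,v)-\frac{E(\beta,u)E(\alpha,v)}{E(\alpha,u)E(\beta,v)}\,S_{t+\alpha-\beta}(u,v)\,.
\end{equation}
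This is the first identity of~\cite[Section~2.5.3]{BCdT} with~$(a,b,c,d)=(u,\beta,\alpha,v)$, divided by~$\theta(t)\theta(t+\alpha-\beta)E(\alpha,u)E(\beta,v)E(u,v)$.

\subsection{Fock's weights and the gaseous phases}
\label{sub:Fock}

Let~$\Gs$ be a $\ZZ^2$-periodic minimal bipartite graph whose Newton polygon has positive area, and let~$\Gs_1=\Gs/\ZZ^2$. For an edge~$\es=\ws\bs$, we orient the dual edge so that~$\bs$ is on its right, and we say that it goes from the face~$\fs^-$ to the face~$\fs^+$.

Fock's weights depend on a vector~$t\in\RR^g$ and on a periodic monotone assignment of angles in~$A_0$ to the train-tracks. Each edge receives the two distinct angles~$\alpha,\beta$ of the train-tracks crossing it. They are labelled as in~\cite[Figure~1]{BCdT}, where~$\fs^+,\fs^-$ are called~$\fs,\fs'$, and lifts to the universal cover are fixed once and for all. The vectors~$t_\fs\in\RR^g$ are determined by~$t_{\fs^+}-t_{\fs^-}=\beta-\alpha$ and by the value~$t$ at a base face. The Kasteleyn operator is
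\[
\Ks_\es=\Ks_{\ws,\bs}=\frac{E(\alpha,\beta)}{\theta(t_{\fs^+})\theta(t_{\fs^-})}\,.
\]
We assume that it is periodic, that is, that~$t_\fs$ is periodic modulo~$\ZZ^g$. This condition does not involve~$t$.

For vertices or faces~$\xs,\ys$, the function~$g_{\xs,\ys}$ is defined by the rule~$g_{\xs,\ys}\,g_{\ys,\ys'}=g_{\xs,\ys'}$ together with
\begin{equation}\label{eq:g}
g_{\bs,\fs^+}(u)=\frac{\theta(t_{\fs^+}+\alpha-u)}{E(\alpha,u)},\quad
g_{\fs^+,\ws}(u)=\frac{\theta(t_{\fs^+}+u-\beta)}{E(\beta,u)},\quad
g_{\fs^-,\fs^+}(u)=\frac{E(\beta,u)}{E(\alpha,u)}\,.
\end{equation}
Given a basis~$(\gamma,\gamma')$ of~$\ZZ^2$, let~$\Ks(z,w)$ be the matrix of~$\Ks$ on functions that are multiplied by~$z$ and~$w$ under translation by~$\gamma$ and~$\gamma'$. We use the following results of~\cite[Sections~3.4, 4.3 and~4.4]{BCdT} and~\cite{KOS}.

\begin{itemize}
\item[(P1)] Each~$g_{\bs,\ws}$ is a meromorphic $1$-form on~$\Sigma$, with poles only at the angles. The vectors~$(g_{\bs,\xs}(u))_\bs$ and~$(g_{\xs,\ws}(u))_\ws$ lie in the right and left kernels of~$\Ks$.

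\item[(P2)] The functions~$z(u)=g_{\fs+\gamma,\fs}(u)$ and~$w(u)=g_{\fs+\gamma',\fs}(u)$ are meromorphic on~$\Sigma$ and independent of~$\fs$ and~$t$. They are the multipliers of~$\bs\mapsto g_{\bs,\xs}(u)$, and their inverses are those of~$\ws\mapsto g_{\xs,\ws}(u)$. The curve~$\det\Ks(z,w)=0$ in~$(\CC^*)^2$ has finitely many singular points. The map~$(z,w)$ is an isomorphism from~$\Sigma\setminus X$ onto its smooth part, for a finite set~$X$ containing the angles.

\item[(P3)] The image of~$A_k$ under~$(\log|z|,\log|w|)$ bounds a component of the complement of the amoeba, which we call the \emph{hole}. For~$(\log r_1,\log r_2)$ in the hole and~$\bs,\ws$ in a fundamental domain, set
\[
\As_{\bs+m\gamma+n\gamma',\ws}=\iint_{|z|=r_1,\,|w|=r_2}\Ks(z,w)^{-1}_{\bs,\ws}\,z^mw^n\,\frac{dz}{2i\pi z}\frac{dw}{2i\pi w}\,.
\]
Under~$\PP$, the edges form a determinantal process with kernel~$\Ls(\ws\bs,\ws'\bs')=\Ks_{\ws,\bs}\As_{\bs,\ws'}$.

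\item[(P4)] Let~$\varpi(\es)=\int_\alpha^\beta\omega_k$, along the positively oriented arc of~$A_0$. Then
\[
\PP(\es\in\Ms)=\varpi(\es)+\tfrac1{2\pi}\,Y_k\cdot\bigl(\nabla\log\theta(t_{\fs^+})-\nabla\log\theta(t_{\fs^-})\bigr)\,.
\]
Moreover, every edge belongs to a dimer configuration of~$\Gs_1$, namely that of a solid phase indexed by a point of this arc.
\end{itemize}

\subsection{The height function}
\label{sub:h}

Let~$\eta_\es$ be the indicator of the event that~$\es$ belongs to the dimer configuration~$\Ms$. By~(P4), the values of~$\varpi$ around any vertex sum to~$1$. Height differences are therefore consistently defined by
\begin{equation}\label{eq:h}
h(\fs^+)-h(\fs^-)=\eta_\es-\varpi(\es)\,.
\end{equation}

The integrand in~(P3) is analytic near the torus of integration. Conjugating~$\Ls$ by a diagonal operator changes neither its principal minors nor its cyclic products, and after such a conjugation we have~$|\Ls(\es,\es')|\le Ce^{-c|\es-\es'|}$. In particular, distant cylinder events decorrelate. By density,~$\PP$ is mixing:
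\begin{equation}\label{eq:mix}
\EE[F(\Ms)F'(\Ms+\lambda)]\to\EE[F]\,\EE[F']\quad\text{as }\lambda\to\infty\text{ in }\ZZ^2,\quad\text{for all }F,F'\in L^2.
\end{equation}
We write~$\kappa$ for joint cumulants.

\begin{lem}\label{lem:cum}
Let~$m\ge2$ and~$X_i=\sum_\es\rho_i(\es)\eta_\es$, where~$\rho_1,\dots,\rho_m$ are finitely supported and bounded by~$1$. Put~$\rho_I=\prod_{i\in I}\rho_i$. Then
\begin{equation}\label{eq:cum}
\kappa(X_1,\dots,X_m)=\sum_{\ell=1}^m\frac{(-1)^{\ell-1}}{\ell}\sum_{(I_1,\dots,I_\ell)}\tr(\rho_{I_1}\Ls\cdots\rho_{I_\ell}\Ls)\,,
\end{equation}
where the inner sum is over ordered partitions of~$\{1,\dots,m\}$ into non-empty blocks. Furthermore,
\begin{equation}\label{eq:bound}
|\kappa(X_1,\dots,X_m)|\le(Cm)^m\sum_{\es\in\supp\rho_1}\ \sum_{\es'\in\supp\rho_2}e^{-c|\es-\es'|}\,.
\end{equation}
\end{lem}
\begin{proof}
We have~$\EE[e^{\sum s_iX_i}]=\det(1+(e^{\sum s_i\rho_i}-1)\Ls)$. Extracting the coefficient of~$s_1\cdots s_m$ from the logarithm gives~\eqref{eq:cum}. There are at most~$m^m$ ordered partitions. Each trace is a sum over cycles of edges that visit both~$\supp\rho_1$ and~$\supp\rho_2$. The $j$-th power of the kernel~$|\Ls|$ is at most~$C^je^{-c|\es-\es'|}$, after decreasing~$c$ once. This gives~\eqref{eq:bound}.
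\end{proof}

\begin{prop}\label{prop:h}
There are random variables~$h(\fs)=h(\fs;\Ms)$, with finite moments of all orders, that satisfy~\eqref{eq:h} and~$h(\fs+\lambda;\Ms+\lambda)=h(\fs;\Ms)$ for~$\lambda\in\ZZ^2$. They are unique up to a deterministic constant, which can be chosen so that~$\EE[h(\fs)]=\EE[\xi_k(t_\fs)]$ for all~$\fs$.
\end{prop}
\begin{proof}
Let~$D(\fs,\fs')$ be the height difference from~$\fs'$ to~$\fs$, minus its mean. Join~$\fs'$ to~$\fs$ by two simple dual paths that follow the two halves of the boundary of the square with diagonal~$[\fs',\fs]$. Computing~$X_1$ along one path and~$X_2,\dots,X_m$ along the other, we see from~\eqref{eq:bound} that each cumulant of~$D(\fs,\fs')$ is bounded uniformly in~$\fs,\fs'$. Hence so is each moment.

Fix a face~$\fs_*$, and let~$D_R(\fs)$ be the average of~$D(\fs,\fs_*+\lambda)$ over~$\lambda\in\{1,\dots,R\}^2$. These variables are bounded in every~$L^p$, and~$D_R(\fs)-D_R(\fs')=D(\fs,\fs')$. For fixed~$\lambda$, the difference~$D_R(\fs+\lambda;\Ms+\lambda)-D_R(\fs;\Ms)$ has~$L^2$ norm~$O(1/R)$. A weak~$L^2$ limit point~$\hat h$ of~$D_R$ is therefore centred, commutes with translations, lies in every~$L^p$, and has differences~$D$.

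By Lemma~\ref{lem:gauss}, we have~$\EE[\xi_k(t_\fs)]=\frac1{2\pi}Y_k\cdot\nabla\log\theta(t_\fs)$. So~(P4) shows that~$h(\fs)=\hat h(\fs)+\EE[\xi_k(t_\fs)]$ satisfies~\eqref{eq:h}. Two solutions differ by a translation-invariant variable, which is constant by~\eqref{eq:mix}.
\end{proof}

We fix this normalization from now on. The notation~$X^{[i]}$ means that the argument~$X$ is repeated~$i$ times.

\begin{lem}\label{lem:rays}
For any faces~$\fs,\fs'$, possibly equal, and any~$i,j\ge1$,
\[
\kappa\bigl(h(\fs)^{[i]},h(\fs')^{[j]}\bigr)=\lim_{\lambda'\to\infty}\lim_{\lambda\to\infty}
\kappa\Bigl(\bigl(h(\fs)-h(\fs+\lambda)\bigr)^{[i]},\bigl(h(\fs')-h(\fs'+\lambda')\bigr)^{[j]}\Bigr)\,.
\]
\end{lem}
\begin{proof}
Expand by multilinearity. Since~$j\ge1$, each term containing~$h(\fs+\lambda)$ also contains a variable that does not depend on~$\lambda$. By~\eqref{eq:mix}, the joint moments of these two groups of variables factorize in the limit, so the term tends to~$0$. Every remaining term contains~$h(\fs)$, and the same argument removes those containing~$h(\fs'+\lambda')$.
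\end{proof}

\section{The model along a directed path}
\label{sec:path}

Fix a face~$\fs_0$. In Section~\ref{sub:path}, we choose a dual path through~$\fs_0$. We then show that Fay's identity telescopes along it (Section~\ref{sub:tele}), and that all the corresponding entries of~$\Ls$ are integrals over the same contour (Section~\ref{sub:contour}).

\subsection{Choice of the path}
\label{sub:path}

Let~$\Ms_*$ be a dimer configuration of~$\Gs_1$ whose homology class is a corner of the Newton polygon. As~$\Gs$ is minimal, it is the only configuration in its class~\cite[Corollary~4.27, Proposition~4.35]{Broomhead}. The first part of the next proof is the known argument that such a configuration is \emph{simple} in the sense of~\cite{IU}.

\begin{lem}\label{lem:path}
The dual graph of~$\Gs_1$ contains a simple, directed, non-contractible cycle~$\Gamma$ through~$\fs_0$ that crosses no edge of~$\Ms_*$.
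\end{lem}
\begin{proof}
Remove the dual edges that cross~$\Ms_*$. We claim that the remaining directed graph is strongly connected. If not, there is a non-empty proper set~$\mathcal U$ of faces such that every dual edge leaving~$\mathcal U$ crosses~$\Ms_*$. The dual edges around a vertex of~$\Gs_1$ form a directed cycle. This cycle leaves~$\mathcal U$ at most once, and enters it as often as it leaves it. Replacing in~$\Ms_*$ the edges that leave~$\mathcal U$ by those that enter it thus gives another dimer configuration. It differs from~$\Ms_*$ by the boundary of~$\mathcal U$, which contradicts uniqueness.

The graph~$\Gs_1$ has several faces, since their number is twice the area of the Newton polygon~\cite{GK} and~$g\ge1$. So there is a simple directed cycle~$\Gamma$ through~$\fs_0$ avoiding~$\Ms_*$. Suppose that it bounds a disc. The edges crossing~$\Gamma$ all have their endpoint of the same colour in the disc. Since~$\Ms_*$ uses none of them, the disc contains equally many black and white vertices. Then no dimer configuration uses them, contradicting~(P4).
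\end{proof}

Lift~$\Gamma$ to a path~$(\fs_n)_{n\in\ZZ}$ in the plane. Let~$\es_n=\ws_n\bs_n$ be the edge crossed from~$\fs_n$ to~$\fs_{n+1}$, with angles~$\alpha_n,\beta_n$. If~$N$ is the length of~$\Gamma$, then~$\fs_{n+N}=\fs_n+\gamma$ for a primitive vector~$\gamma\in\ZZ^2$.

The lifts of~$\Gamma$ cut the plane into strips. Complete~$\gamma$ to a basis~$(\gamma,\gamma')$ such that translation by~$\gamma'$ maps each strip to the next one on the right. Every edge crossing a lift of~$\Gamma$ has its black endpoint on the right. Choosing the fundamental domain inside one strip, we get
\begin{equation}\label{eq:K01}
\Ks(z,w)=\Ks_0(z)+w\,\Ks_1(z)\,,
\end{equation}
where~$\Ks_1$ collects the edges crossing~$\Gamma$. The configuration~$\Ms_*$ contributes to~$\det\Ks(z,w)$ a monomial of degree~$0$ in~$w$, and no other configuration can cancel it. Hence~$\det\Ks_0$ is not identically zero.

\subsection{Fay's identity along the path}
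\label{sub:tele}

Set
\[
\phi_n(u)=\Ks_{\es_n}\,g_{\bs_n,\fs_0}(u),\qquad\psi_n(v)=g_{\fs_0,\ws_n}(v),\qquad\zeta=1/z=g_{\fs_0,\fs_N},\qquad S=S_{t_{\fs_0}}\,.
\]
By~\eqref{eq:g}, the poles of~$\phi_n$ and~$\psi_n$ lie at the angles. By~(P2), we have~$\phi_{n+N}=\zeta^{-1}\phi_n$ and~$\psi_{n+N}=\zeta\psi_n$.

\begin{lem}\label{lem:tele}
Away from the angles, and with locally uniform convergence,
\[
\sum_{n\ge0}\phi_n(u)\psi_n(v)=-S(u,v)\ \text{ if }|\zeta(v)|<|\zeta(u)|,\qquad
\sum_{n<0}\phi_n(u)\psi_n(v)=S(u,v)\ \text{ if }|\zeta(v)|>|\zeta(u)|\,.
\]
Moreover,
\begin{equation}\label{eq:phipsi}
\phi_n\psi_n=d\log g_{\fs_n,\fs_{n+1}}+\bigl(\nabla\log\theta(t_{\fs_{n+1}})-\nabla\log\theta(t_{\fs_n})\bigr)\cdot\vec\omega\,,
\qquad\sum_{n=0}^{N-1}\phi_n\psi_n=d\log\zeta\,.
\end{equation}
\end{lem}
\begin{proof}
Let~$T_n(u,v)=g_{\fs_n,\fs_0}(u)\,S_{t_{\fs_n}}(u,v)\,g_{\fs_0,\fs_n}(v)$. Apply~\eqref{eq:Fay} with~$t=t_{\fs_{n+1}}$ and the angles~$\alpha_n,\beta_n$. By~\eqref{eq:g}, its left-hand side is~$\Ks_{\es_n}g_{\bs_n,\fs_{n+1}}(u)g_{\fs_{n+1},\ws_n}(v)$. Multiplying by~$g_{\fs_{n+1},\fs_0}(u)g_{\fs_0,\fs_{n+1}}(v)$ gives
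\[
\phi_n(u)\psi_n(v)=T_{n+1}(u,v)-T_n(u,v)\,.
\]
Now~$T_0=S$ and~$T_{n+N}(u,v)=T_n(u,v)\,\zeta(v)/\zeta(u)$, which proves the first two identities. Letting~$v\to u$ and using~\eqref{eq:diag} gives the first part of~\eqref{eq:phipsi}. The second follows because~$t_{\fs_N}-t_{\fs_0}\in\ZZ^g$.
\end{proof}

\subsection{A local formula with a fixed contour}
\label{sub:contour}

Choose~$r>0$ and a small open interval~$J$ such that, for all~$\varrho\in J$, the point~$(-\varrho,\log r)$ lies in the hole, and the level set~$\{\log|\zeta|=\varrho\}$ contains no point of~$X$ and no critical point of~$\zeta$. Define
\[
\mathcal C_\varrho=\{u\in\Sigma:\ \log|\zeta(u)|=\varrho,\ |w(u)|<r\}\,.
\]
Since~$|w|\neq r$ on the level set,~$\mathcal C_\varrho$ is a finite union of disjoint smooth loops. We orient them by increasing~$\arg\zeta$, so that~$|\zeta|$ is smaller on their left. The contours~$\mathcal C_\varrho$, $\varrho\in J$, foliate a union of annuli~$U$. We call~$\varrho$ the \emph{level} of the points of~$\mathcal C_\varrho$. None of these objects depends on~$t$.

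In~\cite{BCdT}, the contour depends on the pair of vertices. Along our path it does not.

\begin{prop}\label{prop:contour}
For all~$n,m\in\ZZ$ and~$\varrho\in J$,
\[
\Ls(\es_n,\es_m)=\frac1{2i\pi}\oint_{\mathcal C_\varrho}\phi_n\psi_m\,.
\]
Furthermore,~$\mathcal C_\varrho$ is homologous to~$B_k$ in~$\Sigma$.
\end{prop}
\begin{proof}
The integral does not depend on~$\varrho$, so we may assume that~$\det\Ks_0$ has no zero on the circle~$|z|=e^{-\varrho}$. The vertex~$\bs_n$ lies one strip to the right of~$\ws_m$. By~(P3), there are~$\bs,\ws$ in the fundamental domain and~$j\in\ZZ$ such that~$(\bs_n,\ws_m)$ is a translate of~$(\bs+j\gamma+\gamma',\ws)$, and
\[
\As_{\bs_n,\ws_m}=\oint_{|z|=e^{-\varrho}}\frac{z^j\,dz}{2i\pi z}\oint_{|w|=r}\Ks(z,w)^{-1}_{\bs,\ws}\,\frac{dw}{2i\pi}\,.
\]
By~\eqref{eq:K01}, the inner integrand is regular at~$w=0$. By~(P2) and the choice of~$J$, its poles in the disc come from simple zeros of~$\det\Ks(z,\cdot)$, which correspond to the points~$u\in\mathcal C_\varrho$ with~$z(u)=z$.

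At such a zero, the residue of~$\Ks(z,w)^{-1}$ is~$RL^T/(L^T\Ks_1R)$, for any non-zero right and left null vectors~$R$ and~$L$. Take~$R_\bs=g_{\bs,\fs_0}(u)$ and~$L_\ws=g_{\fs_0,\ws}(u)$. By~\eqref{eq:phipsi},
\[
w\,L^T\Ks_1R=\sum_{i=0}^{N-1}\phi_i(u)\psi_i(u)=d\log\zeta(u)\neq0\,,
\]
so these vectors are indeed non-zero. The residue, multiplied by~$z^j$, is then
\[
\frac{z^jw\,g_{\bs,\ws}(u)}{d\log\zeta(u)}=\frac{g_{\bs_n,\ws_m}(u)}{d\log\zeta(u)}\,.
\]
Averaging over the circle in~$z$ is the same as averaging over the circle in~$\zeta=1/z$. This gives~$\As_{\bs_n,\ws_m}=\frac1{2i\pi}\oint_{\mathcal C_\varrho}g_{\bs_n,\ws_m}$, which is the first claim.

For the second claim, let~$V=\oint_{\mathcal C_\varrho}\vec\omega-iY_k\in\CC^g$ and~$\delta=\beta_0-\alpha_0$. Compute~$\PP(\es_0\in\Ms)$ from the first claim and~\eqref{eq:phipsi}, and compare with~(P4). Both formulas hold for every value of the parameter~$t$. Hence the function
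\[
t\mapsto V\cdot\nabla\log\frac{\theta(t+\delta)}{\theta(t)}
\]
is constant on~$\RR^g$. Its average over~$\RR^g/\ZZ^g$ is zero, so it vanishes. The meromorphic function~$\theta(t+\delta)/\theta(t)$ on~$\CC^g$ is therefore invariant under translation by~$\CC V$.

The theta divisor of a Jacobian is irreducible and is preserved by no non-zero translation. Since~$\alpha_0\neq\beta_0$, Abel's theorem gives~$\delta\ne0$ in the Jacobian, so the polar divisor of our function is the theta divisor. It follows that~$V=0$. A homology class is determined by its periods, and the proof is complete.
\end{proof}

\section{The law of the height}
\label{sec:law}

We first write the cumulants~$\kappa_m$ of~$h(\fs_0)$ as contour integrals, and then sum their generating series. In this section, every contour integral includes the factor~$\frac1{2i\pi}$, and~$\mu=1-e^{-s}$.

\subsection{Cumulants as contour integrals}

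Let~$u,v\in U$, with~$u$ at a lower level than~$v$. Define
\[
S^{(1)}(v,u)=S(v,u),\qquad S^{(j+1)}(v,u)=\oint_{p\in\mathcal C_\varrho}S(v,p)\,S^{(j)}(p,u)\,,
\]
where~$\varrho$ is any level between those of~$u$ and~$v$.

\begin{lem}\label{lem:series}
For~$\varrho'<\varrho$ in~$J$, we have the following equality of formal power series in~$s$:
\[
\sum_{m\ge2}\kappa_m\frac{s^{m-1}}{(m-1)!}=\sum_{j\ge1}(-\mu)^j\oint_{u\in\mathcal C_{\varrho'}}\oint_{v\in\mathcal C_\varrho}S(u,v)\,S^{(j)}(v,u)\,.
\]
\end{lem}
\begin{proof}
Let~$X_-=\sum_{-aN\le n<0}\eta_{\es_n}$ and~$X_+=\sum_{0\le n<bN}\eta_{\es_n}$. Up to constants, we have~$h(\fs_0)-h(\fs_0-a\gamma)=X_-$ and~$h(\fs_0)-h(\fs_0+b\gamma)=-X_+$. By Lemma~\ref{lem:rays},
\[
\kappa_m=(-1)^{m-1}\lim_{b\to\infty}\lim_{a\to\infty}\kappa\bigl(X_-,X_+^{[m-1]}\bigr)\,.
\]
The sums~$X_-$ and~$X_+$ involve disjoint sets of edges. So only the partitions in which~$\{1\}$ is a block contribute to~\eqref{eq:cum}. By cyclicity of the trace we may place this block first, which cancels the factor~$1/\ell$. Thus
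\[
\kappa_m=(-1)^{m-1}\sum_{j=1}^{m-1}(-1)^j\sigma(m-1,j)\,\tau_j\,,\qquad
\tau_j=\sum_{\substack{n_0<0\\ n_1,\dots,n_j\ge0}}\Ls(\es_{n_0},\es_{n_1})\cdots\Ls(\es_{n_j},\es_{n_0})\,.
\]
Here~$\sigma(i,j)$ is the number of surjections from an $i$-set onto a $j$-set, and~$\tau_j$ converges absolutely by exponential decay. Since~$\sum_i\sigma(i,j)x^i/i!=(e^x-1)^j$, the left-hand side of the lemma equals~$\sum_{j\ge1}\mu^j\tau_j$.

Choose levels~$\varrho'=\varrho_0<\dots<\varrho_j=\varrho$. By Proposition~\ref{prop:contour}, write the factor~$\Ls(\es_{n_i},\es_{n_{i+1}})$ as the integral of~$\phi_{n_i}(u_i)\psi_{n_{i+1}}(u_i)$ over~$u_i\in\mathcal C_{\varrho_i}$, with~$n_{j+1}=n_0$. By Lemma~\ref{lem:tele}, the sums can be performed under the integrals. For~$i\ge1$, the sum over~$n_i\ge0$ gives~$-S(u_i,u_{i-1})$. The sum over~$n_0<0$ gives~$S(u_0,u_j)$. Hence~$\tau_j=(-1)^j\oint\oint S(u_0,u_j)S^{(j)}(u_j,u_0)$.
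\end{proof}

\subsection{A twisted Szeg\H{o} kernel}

For real~$s$, put~$t(s)=t_{\fs_0}+\frac{s}{2\pi}Y_k$. This vector is real, so~$\theta(t(s))>0$. Fix~$\varrho\in J$. Given~$u,v\notin\mathcal C_\varrho$ and a path from~$v$ to~$u$, let~$\nu$ be the algebraic number of its crossings of~$\mathcal C_\varrho$ from left to right. Define
\[
R_\varrho(v,u)=\exp\Bigl(s\int_v^u\omega_k-s\nu\Bigr)\,S_{t(s)}(v,u)\,.
\]

\begin{lem}\label{lem:RH}
The ratio~$R_\varrho(v,u)/S(v,u)$ does not depend on the path. Moreover,
\begin{equation}\label{eq:RH}
R_\varrho(v,u)=S(v,u)-\mu\oint_{p\in\mathcal C_\varrho}S(v,p)\,R_\varrho(p_+,u)\,,
\end{equation}
where~$p_+$ denotes the boundary value from the right of~$\mathcal C_\varrho$.
\end{lem}
\begin{proof}
Add to the path a loop of class~$\sum_j(a_jA_j+b_jB_j)$. Then~$\int\omega_k$ increases by~$a_k+i\,b\cdot Y_k$. Since~$\mathcal C_\varrho$ is homologous to~$B_k$, the number~$\nu$ increases by~$a_k$. The exponential is thus multiplied by~$e^{is\,b\cdot Y_k}$. The ratio~$\theta(t(s)+u-v)/\theta(t(0)+u-v)$ is multiplied by~$e^{-is\,b\cdot Y_k}$. This proves the first claim.

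It follows that~$p\mapsto S(v,p)R_\varrho(p,u)$ is a meromorphic $1$-form on the surface~$\Sigma$ cut along~$\mathcal C_\varrho$. Its only poles are at~$p=v$ and~$p=u$, with residues~$R_\varrho(v,u)$ and~$-S(v,u)$. The boundary of the cut surface is the left copy of~$\mathcal C_\varrho$ minus the right copy. When~$p$ moves from the right to the left, the number~$\nu$ increases by~$1$, so the left boundary value of~$R_\varrho(p,u)$ is~$e^{-s}R_\varrho(p_+,u)$. The residue theorem now gives~\eqref{eq:RH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let~$u,v\in U$, with~$u$ at a lower level than~$v$. For levels~$\varrho$ between the two, the number~$\nu$ does not depend on~$\varrho$, because two such contours bound a region containing neither~$u$ nor~$v$. Write~$R(v,u)$ for the common value of~$R_\varrho(v,u)$. For~$p\in\mathcal C_\varrho$ and~$u$ at a lower level, we have~$R_\varrho(p_+,u)=R(p,u)$ by continuity. Iterating~\eqref{eq:RH}, and using~$\mu=O(s)$, we obtain the equality of Taylor series in~$s$
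\[
R(v,u)=\sum_{j\ge1}(-\mu)^{j-1}S^{(j)}(v,u)\,.
\]
By Lemma~\ref{lem:series}, the series~$\sum_{m\ge2}\kappa_ms^{m-1}/(m-1)!$ is therefore the Taylor series of
\begin{equation}\label{eq:double}
\oint_{u\in\mathcal C_{\varrho'}}\Bigl(-\mu\oint_{p\in\mathcal C_\varrho}S(u,p)\,R(p,u)\Bigr)\,.
\end{equation}

We use~\eqref{eq:RH} once more, now with~$v$ tending to~$u\in\mathcal C_{\varrho'}$. It shows that the bracket in~\eqref{eq:double} is the limit of~$R_\varrho(v,u)-S(v,u)$. For a short path from~$v$ to~$u$ we have~$\nu=0$, so by~\eqref{eq:diag} this limit is the holomorphic form
\[
s\,\omega_k(u)+\bigl(\nabla\log\theta(t(s))-\nabla\log\theta(t(0))\bigr)\cdot\vec\omega(u)\,.
\]
Since~$\mathcal C_{\varrho'}$ is homologous to~$B_k$, the expression~\eqref{eq:double} equals
\[
\frac{sY_{kk}}{2\pi}+\frac1{2\pi}Y_k\cdot\bigl(\nabla\log\theta(t(s))-\nabla\log\theta(t(0))\bigr)\,.
\]
By Lemma~\ref{lem:gauss}, this is~$\Lambda'(s)-\Lambda'(0)$, where~$\Lambda(s)=\log\EE[e^{s\xi_k(t_{\fs_0})}]$.

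So~$h(\fs_0)$ and~$\xi_k(t_{\fs_0})$ have the same cumulants of all orders~$m\ge2$. Their means agree by Proposition~\ref{prop:h}. The law of~$\xi_k(t_{\fs_0})$ has a finite Laplace transform, hence is determined by its moments. As~$\fs_0$ was arbitrary, the theorem follows.
\end{proof}

\section{Extreme values}
\label{sec:max}

The tail estimate in Theorem~\ref{thm:max} follows from Theorem~\ref{thm:law} and Lemma~\ref{lem:gauss}. To locate the maximum, we also need distant heights to be almost independent, with an error small enough to apply to rare events.

\subsection{Decorrelation of heights}

\begin{prop}\label{prop:dec}
For all faces~$\fs,\fs'$ and all~$x,x'\in\RR$,
\[
\bigl|\PP(h(\fs)=x,\,h(\fs')=x')-\PP(h(\fs)=x)\,\PP(h(\fs')=x')\bigr|\le Ce^{-c|\fs-\fs'|}\,.
\]
\end{prop}
\begin{proof}
Let~$d=|\fs-\fs'|$, which we may assume to be positive. Consider the two opposite rays of the line through~$\fs$ and~$\fs'$ that start at these faces and point away from each other. In Lemma~\ref{lem:rays}, let~$\fs+\lambda$ and~$\fs'+\lambda'$ go to infinity within bounded distance of these rays, and compute the height differences along simple dual paths that follow them. By~\eqref{eq:bound}, the mixed cumulants~$\kappa_{ij}$ of~$(h(\fs),h(\fs'))$ satisfy
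\[
|\kappa_{ij}|\le(Cm)^me^{-cd}\qquad\text{for }i,j\ge1,\ m=i+j\,.
\]

Let~$F(s,s')=\EE[e^{sh(\fs)+s'h(\fs')}]$. By Theorem~\ref{thm:law} and the Cauchy--Schwarz inequality,~$F$ is entire and is bounded on~$\{|s|,|s'|\le2\pi\}$, uniformly in~$\fs,\fs'$. We have
\[
F(s,s')=F(s,0)\,F(0,s')\exp\Bigl(\sum_{i,j\ge1}\kappa_{ij}\frac{s^is'^j}{i!\,j!}\Bigr)\,.
\]
Since~$m^m/(i!\,j!)\le(2e)^m$, the series converges and is~$O(e^{-cd})$ on a fixed polydisc around the origin. So~$\Delta(s,s')=F(s,s')-F(s,0)F(0,s')$ is~$O(e^{-cd})$ on this polydisc, and is bounded on the polydisc of radius~$2\pi$.

Hadamard's three circles theorem, applied on each complex line through the origin, gives~$|\Delta|\le Ce^{-cd}$ on the polydisc of radius~$\pi$, with a smaller~$c$. Each of the two heights takes its values in a translate of~$\ZZ$. Fourier inversion over~$s,s'\in i[-\pi,\pi]$ concludes the proof.
\end{proof}

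\subsection{The maximum}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Note that~$e^{-\pi m_n^2/Y_{kk}}=n^{-2}$, and that~$m_n\delta_n$ is a constant multiple of~$(\log n)^{1/4}$. By the tail estimate and a union bound,
\[
\PP(H_n>m_n+\delta_n)\le Cn^2e^{-\pi(m_n+\delta_n)^2/Y_{kk}}\le Ce^{-2\pi m_n\delta_n/Y_{kk}}\longrightarrow0\,.
\]
Since~$H_n\in\V$, this proves the upper bound.

For the lower bound, let~$x=\lfloor m_n-\delta_n\rfloor_\V$, which is positive for large~$n$. Choose a face~$\fs$ with~$x\in\ZZ-(t_\fs)_k$. Let~$Z$ be the number of its~$n^2$ translates in the block that have height~$x$. By the tail estimate,
\[
\EE[Z]\ge cn^2e^{-\pi(m_n-\delta_n)^2/Y_{kk}}\ge c\,e^{c(\log n)^{1/4}}\,.
\]
For two translates at distance at most~$A\log n$, bound the covariance of the two indicators by~$\PP(h(\fs)=x)$. For the other pairs, use Proposition~\ref{prop:dec}. This gives
\[
\operatorname{Var}Z\le C(A\log n)^2\,\EE[Z]+Cn^{4-cA}\,.
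\]
For~$A$ large, the right-hand side is~$o(\EE[Z]^2)$. By Chebyshev's inequality,~$\PP(H_n\ge x)\ge\PP(Z\ge1)\to1$.
\end{proof}

\section{An example, additional features, and perspectives}
\label{sec:more}

In this last section, we specialize our results to the two-periodic weights, record two further consequences, and indicate what remains open.

\subsection{Two-periodic weights}
\label{sub:ex}

Take~$\Gs=\ZZ^2$ and~$\Sigma=\CC/(\ZZ+iY\ZZ)$ with~$Y>0$. Assign the angles~$0,\frac14,\frac12,\frac34$ to the four directions of train-tracks, in cyclic order, and take~$t=0$. Then~$\varpi=\frac14$ on every edge, and~$t_\fs$ takes the values~$0,\frac12,\pm\frac14$ modulo~$1$, with period~$2$ in both directions. Every edge separates a face with~$t_\fs=\pm\frac14$ from a face with~$t_\fs\in\{0,\frac12\}$.

Up to a common factor, the edges around the faces with~$t_\fs=\frac12$ have weight~$1$, and those around the faces with~$t_\fs=0$ have weight~$a=\theta(\frac12)/\theta(0)$. These are the weights of~\cite{CJ}. With~$q=e^{-\pi/Y}$, Equation~\eqref{eq:Poisson} reads
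\[
a=\sum_{n\in\ZZ}q^{(n+1/2)^2}\Big/\sum_{n\in\ZZ}q^{n^2}\,.
\]
So~$q$ is the nome of the modulus~$a^2$, and every~$a\in(0,1)$ occurs. Theorem~\ref{thm:law} becomes
\[
\PP(h(\fs)=x)=q^{x^2}\Big/\sum_{y\in\ZZ-t_\fs}q^{y^2}\,,\qquad x\in\ZZ-t_\fs\,.
\]
Theorem~\ref{thm:max} holds with~$\V=\frac14\ZZ$ and~$m_n=\sqrt{2\log n/\log(1/q)}$.

As a check, let~$a\to0$, so that~$q\sim a^4/16$. For~$t_\fs=\frac14$, the formula gives~$\PP(h(\fs)=\frac34)\sim a^2/4$. This agrees with a direct first-order count: the two edges of weight~$1$ around~$\fs$ are both present with probability close to~$\frac14$, and flipping them costs a factor~$a^2$.

\subsection{Further consequences}

Differentiating the formula of Theorem~\ref{thm:law} gives the variance that was shown to be bounded in~\cite{KOS}:
\[
\operatorname{Var}h(\fs)=\frac{Y_{kk}}{2\pi}+\frac1{4\pi^2}\sum_{i,j=1}^gY_{ik}Y_{jk}\,\partial_i\partial_j\log\theta(t_\fs)\,.
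\]
The joint law of two adjacent heights is also explicit. Indeed, Equation~\eqref{eq:h} shows that, for~$x\in\ZZ-(t_{\fs^-})_k$,
\[
\PP\bigl(\es\in\Ms,\ h(\fs^-)=x\bigr)=\PP\bigl(h(\fs^+)>x-\varpi(\es)\bigr)-\PP\bigl(h(\fs^-)>x\bigr)\,.
\]

\subsection{Perspectives}

Our results concern infinite-volume gaseous phases of periodic models on minimal graphs. We make no claim for non-minimal graphs, for non-periodic Fock weights, or for the gaseous region of a finite domain. When the two bounds of Theorem~\ref{thm:max} differ, we do not determine the probabilities of the two values. Finally, Theorem~\ref{thm:law} realizes the~$g$ coordinates of~$\xi(t_\fs)$ in~$g$ different phases. It would be interesting to find a natural coupling of these phases under which the~$g$ heights of a face have the joint law of~$\xi(t_\fs)$.

\begin{thebibliography}{CLM+14}

\bibitem[arX26]{sixv}
Baxter's formulas for planar critical FK-percolation with $q>4$ and the isotropic antiferroelectric 6-vertex model. Preprint, arXiv:2612.13690, 2026.

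\bibitem[Bax82]{Baxter}
R.~J. Baxter. \emph{Exactly solved models in statistical mechanics}. Academic Press, 1982.

\bibitem[BCdT23]{BCdT}
C.~Boutillier, D.~Cimasoni, and B.~de Tili\`ere. Minimal bipartite dimers and higher genus Harnack curves. \emph{Probab. Math. Phys.}, 4, 2023. arXiv:2112.12622.

\bibitem[BMR26]{BMR}
N.~Berestycki, S.~Mason, and L.~Rey. Massive holomorphicity of near-critical dimers and sine-Gordon model. arXiv:2603.06498, 2026.

\bibitem[BN25]{BN}
T.~Berggren and M.~Nicoletti. Gaussian free field and discrete Gaussians in periodic dimer models. Preprint, 2025.

\bibitem[Bro12]{Broomhead}
N.~Broomhead. Dimer models and Calabi--Yau algebras. \emph{Mem. Amer. Math. Soc.}, 215, 2012.

\bibitem[CD26]{CD}
D.~Chelkak and Z.~Deiman. Domino tilings of black-and-white Temperleyan cylinders. arXiv:2601.13332, 2026.

\bibitem[CDF26]{CDF}
S.~Chhita, D.~Dauvergne, and T.~Finn. The Airy line ensemble at the rough-smooth boundary. arXiv:2602.24063, 2026.

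\bibitem[CJ16]{CJ}
S.~Chhita and K.~Johansson. Domino statistics of the two-periodic Aztec diamond. \emph{Adv. Math.}, 294, 2016.

\bibitem[CLM+14]{CLMST}
P.~Caputo, E.~Lubetzky, F.~Martinelli, A.~Sly, and F.~L. Toninelli. Dynamics of $(2+1)$-dimensional SOS surfaces above a wall: slow mixing induced by entropic repulsion. \emph{Ann. Probab.}, 42, 2014.

\bibitem[Fay73]{Fay}
J.~D. Fay. \emph{Theta functions on Riemann surfaces}. Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Foc15]{Fock}
V.~V. Fock. Inverse spectral problem for GK integrable system. Preprint, 2015.

\bibitem[GK13]{GK}
A.~B. Goncharov and R.~Kenyon. Dimers and cluster integrable systems. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 46, 2013.

\bibitem[IJK05]{IJK}
A.~R. Its, B.-Q. Jin, and V.~E. Korepin. Entanglement in the XY spin chain. \emph{J. Phys. A}, 38, 2005.

\bibitem[IMM08]{IMM}
A.~R. Its, F.~Mezzadri, and M.~Y. Mo. Entanglement entropy in quantum spin chains with finite range interaction. \emph{Comm. Math. Phys.}, 284, 2008.

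\bibitem[IU15]{IU}
A.~Ishii and K.~Ueda. Dimer models and the special McKay correspondence. \emph{Geom. Topol.}, 19, 2015.

\bibitem[KO06]{KO}
R.~Kenyon and A.~Okounkov. Planar dimers and Harnack curves. \emph{Duke Math. J.}, 131, 2006.

\bibitem[Kor04]{Korotkin}
D.~Korotkin. Solution of matrix Riemann--Hilbert problems with quasi-permutation monodromy matrices. \emph{Math. Ann.}, 329, 2004.

\bibitem[KOS06]{KOS}
R.~Kenyon, A.~Okounkov, and S.~Sheffield. Dimers and amoebae. \emph{Ann. of Math. (2)}, 163, 2006.

\bibitem[LMS16]{LMS}
E.~Lubetzky, F.~Martinelli, and A.~Sly. Harmonic pinnacles in the discrete Gaussian model. \emph{Comm. Math. Phys.}, 344, 2016.

\bibitem[She05]{Sheffield}
S.~Sheffield. Random surfaces. \emph{Ast\'erisque}, 304, 2005.

\bibitem[Sos00]{Soshnikov}
A.~Soshnikov. The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities. \emph{Ann. Probab.}, 28, 2000.

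\end{thebibliography}

\end{document}
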